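\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{Non-uniqueness of Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sma}{\wedge}
\newcommand{\hE}[1]{\widehat{E(#1)}}
\newcommand{\BR}{B\mathscr{A}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\begin{abstract}
We prove that at every prime and every height the spectrum $K(n)$ carries
uncountably many inequivalent $S$-algebra structures. Thus the uniqueness theorem
of \cite{An11} is false as stated. If the formal group is required to be the Honda
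formal group, uniqueness holds precisely when $n=1$ and $p$ is odd. For this we
identify such $S$-algebras with orbits of the Adams operations on
$\hE{n}$-algebras, and then study the orbits.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and a height $n\geq 1$. This paper is about the $S$-algebra
structures on the Morava $K$-theory spectrum $K(n)$, which has coefficients
$K(n)_*=\bF_p[v_n^{\pm1}]$. Their existence is due to Robinson \cite{Ro89}.
Angeltveit \cite{An11} defined a moduli space $\BR^S(K(n))$. Its points are the
$A_\infty$ ring spectra whose underlying spectrum is equivalent to $K(n)$, and its
components are their equivalence classes. His main theorem asserts that this space
is connected. Our aim was to find a simpler proof of that assertion. We do not give
one, because the assertion is false.

\begin{mainthm}\label{thm:main1}
For every $p$ and $n$, the space $\BR^S(K(n))$ has uncountably many path
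components.
\end{mainthm}

The proof is about a page long. The formal group is an invariant of the
multiplication, but the underlying spectrum remembers only its height.

This suggests repairing the assertion by fixing the formal group. Say that an
$S$-algebra $K$ with $\pi_*K\cong K(n)_*$ is of \emph{Honda type} if there is a map
of homotopy ring spectra $MU\to K$ which on homotopy groups classifies the Honda
formal group law, with $[p](x)=v_nx^{p^n}$. Every $S$-algebra structure refining the
usual multiplication on $K(n)$ is of Honda type. We determine exactly when the
repaired assertion holds.

\begin{mainthm}\label{thm:main2}
The number of components of $\BR^S(K(n))$ of Honda type is
\begin{enumerate}
\item one, if $n=1$ and $p$ is odd;
\item infinite, if $n=1$ and $p=2$;
\item uncountable, if $n\geq2$.
\end{enumerate}
In cases (2) and (3) this many components can be represented by $S$-algebras which
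all have the same underlying homotopy ring spectrum.
\end{mainthm}

To prove Theorem \ref{thm:main2} we show that the components of Honda type are the
orbits of $G=1+p\bZ_p$, acting through Adams operations on the set of
$\hE{n}$-algebra structures. An $A_\infty$ structure is built one arity at a time,
and in each arity $G$ can absorb at most two independent changes of structure. When
$n\geq2$ the number of independent changes is unbounded, which gives (3). When $n=1$
we write the algebras as Thom spectra. At $p=2$ we exhibit a finite orbit, and at odd
primes we prove transitivity by successive approximation.

No result of \cite{An11} is used. References to its sections are to the arXiv
version.

\subsection{Organization}
In \S\ref{s:obstruction} we state the obstruction theory we need. In
\S\ref{s:forms} we prove Theorem \ref{thm:main1}. In \S\ref{s:groundring} we
compare the ground rings $S$ and $\hE{n}$. The resulting orbits are studied in
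\S\ref{s:orbits}, and at height one in \S\ref{s:heightone}. In \S\ref{s:proof} we
deduce Theorem \ref{thm:main2} and locate the gap in \cite{An11}.

\subsection{Acknowledgements}
The phenomenon behind Theorem \ref{thm:main1} is not new. Lurie \cite{Lu10} shows
that the spectrum $K(n)$ is independent of the choices in its construction, and
notes that the ring structure is not. See also W\"urgler \cite{Wu91}, and Luecke and
Peterson \cite{LP22} for Morava $E$-theory. We only add that these ring structures
are $A_\infty$, and that this contradicts \cite{An11}.

The closest earlier work to \S\ref{s:groundring} and \S\ref{s:orbits} is
Angeltveit's paper \cite{An08}, which compares the two ground rings and supplies the
existence results we use. Writing quotients of $E$-theory as Thom spectra over tori
is an idea of Hopkins and Lurie \cite{HL17}; see also \cite{BSS20}. Lemma
\ref{lem:move} is modelled on Lazarev's description \cite{La03} of two-cell
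$A_\infty$ algebras by power series up to substitution. We have not found Theorem
\ref{thm:main2} in the literature.

\section{Obstruction theory for $A_\infty$ structures}\label{s:obstruction}
We work with modules over a commutative $S$-algebra $R$, and identify $A_\infty$
algebras with $R$-algebras. All $A_N$ structures and $A_N$ maps are unital, and maps
are homotopy coherent in the sense of \cite{BV73}. An $A_1$ map is a map of modules
under $R$. Write $\bar A$ for the cofiber of the unit $R\to A$, write $A^{(N)}$ for
the $N$-fold smash power, and put
\[ C^N(A,B)=[\Sigma^{N-2}\bar A^{(N)},B]_R. \]

The $N$-ary multiplication is parametrized by an $(N-2)$-dimensional associahedron.
It is prescribed by lower data on the boundary, and wherever an input is the unit.
This gives the following standard facts \cite{St63,BV73,Ro89}, \cite[\S3]{An08}.

\begin{enumerate}
\item[(O1)] The obstruction to extending an $A_{N-1}$ structure on $A$ to an $A_N$
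structure lies in $[\Sigma^{N-3}\bar A^{(N)},A]_R$. If it vanishes, the extensions
form a torsor over $C^N(A,A)$.
\item[(O2)] Let $\phi:A\to B$ be an $A_{N-1}$ map between $A_N$ algebras. Comparing
the two $N$-ary multiplications along $\phi$ gives a difference class
$o(\phi)\in C^N(A,B)$, which vanishes if and only if $\phi$ extends to an $A_N$ map.
The group $[\Sigma^{N-1}\bar A^{(N)},B]_R$ acts transitively on the homotopy classes
of extensions.
\item[(O3)] The class $o(\phi)$ is compatible with base change, and
\[ o(\phi'\phi)=\phi'_*o(\phi)+\phi^*o(\phi'). \]
Changing the $A_N$ structure of $A$ by $c$ changes $o(\phi)$ by $\pm\phi_*c$.
Changing that of $B$ by $c$ changes it by $\pm\phi^*c$.
\end{enumerate}

A homotopy associative multiplication makes the groups
$[\Sigma^t\bar A^{(s)},A]_R$ into a normalized Hochschild complex, with differential
$d$ raising $s$.

\begin{prop}[{\cite[Corollary 3.2, Theorem 3.5, Corollary 3.7]{An08}}]
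\label{prop:exist}
Suppose that $R_*$ is even, and that $A=R/I$ with $I$ generated by a regular
sequence.
\begin{enumerate}
\item If the sequence has length one, $A$ admits an $A_\infty$ structure.
\item Let $N\geq4$. Changing an $A_N$ structure on $A$ by $c$ changes the
obstruction to an $A_{N+1}$ structure by $dc$. Given an $A_{N+1}$ structure, there
is an $A_{N+2}$ structure with the same underlying $A_N$ structure.
\end{enumerate}
\end{prop}

In particular, suppose that $A=R/I$ is $A_\infty$ and that $c\in C^N(A,A)$ is a
cocycle with $N\geq4$. Then there is an $A_\infty$ algebra $A_c$ whose $A_N$
structure is that of $A$ changed by $c$. Its $A_{N-1}$ structure is that of $A$.

\section{Forms of Morava $K$-theory}\label{s:forms}
In this section we prove Theorem \ref{thm:main1}. Put $q=p^n$ and $v=v_n$.

\begin{lemma}\label{lem:spectrum}
Let $K$ be a ring spectrum with $\pi_*K\cong K(n)_*$, receiving a ring map from $MU$
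whose formal group law has height $n$. Then $K\simeq K(n)$ as a spectrum.
\end{lemma}

\begin{proof}
A ring spectrum whose homotopy ring is a graded field is a wedge of suspensions of
some $K(m)$ \cite[Proposition 1.8]{HS98}. Here $1\leq m\leq\infty$, and
$K(m)\sma K\neq0$. Suppose that $m\neq n$, and put $j=\min(m,n)$. The ring map
$MU_*MU\to\pi_*(K(m)\sma K)$ kills $(p,v_1,\ldots,v_{j-1})$, so it takes the same
value on $\eta_L(v_j)$ and $\eta_R(v_j)$. One of these values is zero and the other
is a unit, a contradiction. So $m=n$, and the homotopy groups show that the wedge has
one summand.
\end{proof}

Let $a\in1+p\bZ_p$. By Lubin and Tate \cite{LT65} there is a unique formal group law
over $W(\bF_q)$ having $pax+x^q$ as an endomorphism. This endomorphism is $[pa]$, and
$[\zeta](x)=\zeta x$ whenever $\zeta^{q-1}=1$. By uniqueness the law is defined over
$\bZ_p$, and since it commutes with each $[\zeta]$ it has terms only in degrees
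congruent to $1$ modulo $q-1$. We may therefore reduce modulo $p$ and insert powers
of $v$. This gives a graded formal group law $F_a$ of height $n$ over $K(n)_*$, with
\begin{equation}\label{eq:LT}
[pa]_{F_a}(x)=vx^q.
\end{equation}

\begin{lemma}\label{lem:forms}
There is an $S$-algebra $K(n,a)$ with underlying spectrum $K(n)$ and formal group
law $F_a$.
\end{lemma}

\begin{proof}
Let $\theta:\pi_*MU_{(p)}\to K(n)_*$ classify $F_a$. Choose polynomial generators
$x_i$ of degree $2i$, with $x_{q-1}$ the coefficient of $x^q$ in the $p$-series. Then
$\theta(x_{q-1})=v$. After subtracting multiples of powers of $x_{q-1}$ from the
other generators, we may assume that $\theta$ kills them.

The localization $R=MU_{(p)}[x_{q-1}^{-1}]$ is an even commutative $S$-algebra
\cite[VIII.2]{EKMM}. By Proposition \ref{prop:exist}(1), $R/p$ and each $R/x_i$ with
$i\neq q-1$ can be made into an $R$-algebra. Let $K(n,a)$ be the smash product of
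these algebras over $R$. It realizes $\theta$, and Lemma \ref{lem:spectrum} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Suppose that $\phi:K(n,a)\to K(n,b)$ is an equivalence of homotopy ring spectra. We
show that $a=b$. Write $\phi_*v=cv$ with $c\in\bF_p^\times$. On the cohomology of
$\CP^\infty$, the map $\phi$ sends the first orientation to a homogeneous series
\[ h(x)=x+\sum_{i\geq1}c_iv^ix^{1+i(q-1)},\qquad c_i\in\bF_p, \]
in the second. Naturality for the degree $k$ self-map of $\CP^\infty$ gives
\[ (\phi_*[k]_{F_a})(h(x))=h([k]_{F_b}(x)) \]
for all $k\geq0$, and by continuity for all $k\in\bZ_p$. Taking $k=pa$ and using
\eqref{eq:LT}, we get
\[ cv\,h(x)^q=h([pa]_{F_b}(x)). \]
The right side begins with $vx^q$, because $a\equiv b$ modulo $p$. So $c=1$. The form
of $h$ shows that $v\,h(x)^q=h(vx^q)$. Hence
\[ [pa]_{F_b}(x)=vx^q=[pb]_{F_b}(x). \]
Since $F_b$ has finite height, $\bZ_p$ embeds in its endomorphism ring, and $a=b$.
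The $K(n,a)$ therefore lie in distinct components.
\end{proof}

\section{Changing the ground ring}\label{s:groundring}
Let $E_n$ be the Morava $E$-theory of the Honda formal group over $\bF_{p^n}$. By the
Goerss--Hopkins--Miller theorem \cite{GH04}, Morava $E$-theory is a commutative
$S$-algebra, functorially in the field and the formal group. Put
\[ E=\hE{n}=E_n^{h(\bF_{p^n}^\times\rtimes\mathrm{Gal})},\qquad
E_*=\bZ_p[v_1,\ldots,v_{n-1},v_n^{\pm1}]^\wedge_I, \]
where $I=(p,v_1,\ldots,v_{n-1})$ and $v_0=p$. This theory is Landweber exact, and its
formal group law reduces modulo $I$ to the Honda law.

The central subgroup $G=1+p\bZ_p$ of the stabilizer group acts on $E$ by commutative
$S$-algebra maps $\psi^g$, and $\psi^g$ is multiplication by $g^j$ on $\pi_{2j}$. For
an $E$-algebra $K$, write $gK$ for its base change along $\psi^g$. It has the same
underlying $S$-algebra as $K$.

Let $\sX$ be the set of equivalence classes of $E$-algebras $K$ whose unit induces an
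isomorphism $E_*/I\cong\pi_*K$. The group $G$ acts on $\sX$. The unit of such a $K$
extends over each $E/v_i$, and multiplying the extensions gives an equivalence
\[ E/v_0\sma_E\cdots\sma_EE/v_{n-1}\simeq K \]
of modules under $E$.

\begin{prop}\label{prop:orbits}
Forgetting the $E$-algebra structure gives a bijection from $\sX/G$ to the set of
components of $\BR^S(K(n))$ of Honda type.
\end{prop}

\begin{proof}
The map is defined, by Lemma \ref{lem:spectrum}. Let $K$ be any $S$-algebra of Honda
type. As $K$ is an $MU$-module up to homotopy and $E$ is Landweber exact,
\[ \pi_*(E\sma K)\cong E_*\otimes_{MU_*}MU_*MU\otimes_{MU_*}K(n)_*. \]
This is an isomorphism of rings, since both sides are generated by the image of
$E_*MU$ and by $v_n^{-1}$. The ideal $I$ is invariant, so the right side is the ring
corepresenting strict automorphisms of the Honda law \cite[\S6.1]{Ra86}:
\[ \Sigma(n)=K(n)_*[t_1,t_2,\ldots]/(v_nt_i^{p^n}-v_n^{p^i}t_i),
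\qquad |t_i|=2p^i-2. \]

Let $\chi:\Sigma(n)\to K(n)_*$ be a map of graded $K(n)_*$-algebras. For degree
reasons $\chi(t_i)=0$ unless $n$ divides $i$. The automorphism classified by $\chi$
is thus a formal sum of terms $[\omega_jp^j](x)$ with $\omega_j\in\bZ_p$
Teichm\"uller representatives and $\omega_0=1$. In other words, it is $[g]$ for some
$g\in G$.

The elements
\[ \epsilon_i=1-v_n^{1-p^i}(t_i-\chi(t_i))^{p^n-1}\in\Sigma(n)_0 \]
are idempotent, and $\chi$ is the localization that inverts them. A central
idempotent in the homotopy ring of an $E$-algebra splits the algebra as a product.
Pass successively to the factors of $E\sma K$ on which
$\epsilon_1,\epsilon_2,\ldots$ equal $1$, and take the colimit. We obtain an
$E$-algebra $K_\chi\in\sX$. Any $E$-algebra map $E\sma K\to K'$ with $K'\in\sX$ which
induces $\chi$ factors through an equivalence $K_\chi\simeq K'$.

The $S$-algebra map $K\to E\sma K\to K_\chi$ preserves $1$ and $v_n$, so it is an
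equivalence. This proves surjectivity.

Now let $K,K'\in\sX$ be equivalent as $S$-algebras. The equivalence is adjoint to an
$E$-algebra map $E\sma K\to K'$, so $K'\simeq K_\chi$ for some $\chi$. The
tautological $S$-algebra equivalence $K\to gK$ likewise gives
$gK\simeq K_{\chi_g}$. Here $\chi_g$ is the reduction of the map $E_*E\to E_*$
defined by $\psi^g$, so it classifies $[g]$ or its inverse, according to convention.
Every $\chi$ is some $\chi_g$. Hence $K'\simeq gK$ for some $g$.
\end{proof}

\section{Orbits of the Adams operations}\label{s:orbits}
For $K,K'\in\sX$, write $K\equiv_NK'$ if there is an $A_N$ map $K\to K'$ over $E$.
Such a map is an equivalence of modules, so $\equiv_N$ is an equivalence relation. It
is preserved by $G$. It has finitely many classes by (O1), because $K$ is a finite
$E$-module with finite homotopy groups and so each $C^j(K,K)$ is finite.

\subsection{A difference invariant}
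Let $R$ be the Morava $E$-theory of the Honda formal group over $\overline{\bF}_p$,
and let $\fm\subset R_0$ be the maximal ideal. There is a $G$-equivariant map
$E\to R$, and $G$ acts trivially on $R_0$ and on $R_*/\fm$. For $K\in\sX$ put
$K_R=R\sma_EK$. The unit identifies $\pi_*K_R$ with
$R_*/\fm=\overline{\bF}_p[u^{\pm1}]$, where $|u|=2$.

For $0\neq y\in\fm$ we have $\overline{R/y}=\Sigma R$. Since $K_R$ is even, there is
a unique homotopy class of maps $\iota:R/y\to K_R$ under $R$. Given $N\geq2$ and an
$A_{N-1}$ map $\phi:K\to K'$, define
\[ \delta_N(K,K')(y)=\iota^*o(\phi_R)\in C^N(R/y,K'_R)=\pi_{2N-2}(R)/\fm. \]
As a function of $y$, this is an element of an $\bF_p$-vector space.

\begin{lemma}\label{lem:delta}
The function $\delta_N(K,K')$ is independent of $\phi$, and it vanishes if
$K\equiv_NK'$. For $K\equiv_{N-1}K'\equiv_{N-1}K''$ and $g\in G$ we have
\[ \delta_N(K,K'')=\delta_N(K,K')+\delta_N(K',K''),\qquad
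\delta_N(gK,gK')=\delta_N(K,K'). \]
\end{lemma}

\begin{proof}
We first construct, by induction on $j$, an $A_j$ structure on $R/y$ for which
$\iota$ is an $A_j$ map. The obstruction in (O1) lies in $\pi_{2j-3}(R/y)=0$. The map
$\pi_{2j-2}(R/y)\to\pi_{2j-2}K_R$ is onto, so by (O3) we can change the $A_j$
structure to make $o(\iota)$ vanish.

With these choices, (O3) gives $\iota^*o(\phi_R)=o(\phi_R\iota)$. The groups
$\pi_{2j-1}K'_R$ all vanish, so by (O2) there is at most one homotopy class of
$A_{N-1}$ maps $R/y\to K'_R$. This proves independence of $\phi$. If $K\equiv_NK'$ we
may take $\phi$ to be an $A_N$ map, and then $o(\phi)=0$.

Additivity follows from (O3), since $\phi_R\iota$ is the unique map $R/y\to K'_R$
under $R$. For the last formula, base change the construction along
$\psi^g:R\to R$, which fixes $y$ and acts trivially on $R_*/\fm$.
\end{proof}

\begin{lemma}\label{lem:small}
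For $K\in\sX$, the functions $\delta_N(K,gK)$ with $g\in G$ and $gK\equiv_{N-1}K$
form a group of order at most $p^2$.
\end{lemma}

\begin{proof}
These $g$ form a subgroup $H$ of finite index in $G$. Such a subgroup is isomorphic
to $\bZ_p$ or, if $p=2$, possibly to $\bZ/2\times\bZ_2$. For $g,h\in H$, Lemma
\ref{lem:delta} gives
\[ \delta_N(K,ghK)=\delta_N(K,gK)+\delta_N(gK,ghK)
=\delta_N(K,gK)+\delta_N(K,hK). \]
So $g\mapsto\delta_N(K,gK)$ is a homomorphism from $H$ to an $\bF_p$-vector space.
\end{proof}

\subsection{Changing the $A_N$ structure}
Suppose that the homotopy multiplication of $K\in\sX$ is a smash product of
multiplications on the $E/v_i$. Such $K$ exist by Proposition \ref{prop:exist}(1),
and for $n=1$ the condition is automatic.

Let $Q_i:K\to\Sigma^{2p^i-1}K$ be the Bockstein on the factor $E/v_i$. It is a
derivation. Indeed, on $E/v_i$ the failure of the Leibniz rule vanishes when either
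input is the unit, so it is given by an element of $\pi_{2p^i-1}(E/v_i)=0$. Thus the
$Q_i$ are normalized Hochschild cocycles, and so are their cup products.

Let $N\geq4$. Call an integer $b$ \emph{admissible} if $0\leq b\leq N$ and
\[ N-1+(p-1)b=m(p^n-1) \]
for some integer $m$. If $n=1$ we also require $b=0$. For admissible $b$ we have a
cocycle
\[ c_b=v_n^m\,Q_0^{\cup(N-b)}\cup Q_1^{\cup b}\in C^N(K,K). \]

\begin{lemma}\label{lem:large}
On the $\bF_p$-vector space with basis the admissible $c_b$, the map
$c\mapsto\delta_N(K,K_c)$ is linear and injective.
\end{lemma}

\begin{proof}
Taking $\phi$ to be the identity, (O3) gives $\delta_N(K,K_c)(y)=\pm\iota^*c$, which
is linear in $c$. Suppose that $n\geq2$, and take $y=p+\lambda u^{1-p}v_1$ with
$\lambda\in W(\overline{\bF}_p)$. Then $\iota$ sends the top cell of $R/y$ to the top
cell of $R/p$ plus $\lambda u^{1-p}$ times the top cell of $R/v_1$. Hence
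\[ \iota^*c_b=\pm v_n^m(\bar\lambda u^{1-p})^b. \]
These are linearly independent functions of $\bar\lambda\in\overline{\bF}_p$. For
$n=1$ take $y=p$, which gives $\iota^*c_0=\pm v_1^m\neq0$.
\end{proof}

\begin{prop}\label{prop:high}
If $n\geq2$, there are uncountably many $G$-orbits in $\sX$ represented by algebras
with a common $A_3$ structure.
\end{prop}

\begin{proof}
When $N\equiv1$ modulo $p-1$, the admissible $b$ are the members of $[0,N]$ in one
residue class modulo $(p^n-1)/(p-1)$. So we can choose $4\leq N_1<N_2<\cdots$, each
with at least three admissible values of $b$.

Let $N$ be one of these, and let $K$ be as above. By Lemmas \ref{lem:small} and
\ref{lem:large} there is a $c$ such that $\delta_N(K,K_c)$ is not of the form
$\delta_N(K,gK)$. Then
\begin{equation}\label{eq:separate}
K_c\not\equiv_NgK\quad\text{for all }g\in G.
\end{equation}
For otherwise $gK\equiv_{N-1}K$, and Lemma \ref{lem:delta} gives
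$\delta_N(K,K_c)=\delta_N(K,gK)$.

Now build a binary tree of $A_\infty$ structures on $E/I$. At its $j$th level, each
structure $K$ has two successors: $K$ itself, and a $K_c$ satisfying
\eqref{eq:separate} with $N=N_j$. The $A_3$ structure never changes. Along an
infinite branch the $A_N$ structure is eventually constant for every $N$, so the
branch defines an element of $\sX$. Two branches which separate at level $j$ have the
$A_{N_j}$ structures of $K$ and $K_c$ respectively. By \eqref{eq:separate} they lie
in different orbits.
\end{proof}

\section{Height one}\label{s:heightone}
Now let $n=1$, so that $E_*=\bZ_p[v^{\pm1}]$ with $v=v_1$.

\subsection{Thom spectra}
Put $B=\CP^\infty$ and $P=\Omega^\infty\Sigma^2gl_1E$, and let $N_i=1+i(p-1)$. The
nonzero homotopy groups of $P$ are $\pi_2P=\bZ_p^\times$ and
$\pi_{2N_i}P=\bZ_pv^i$ for $i\geq1$.

Let $W$ be the group of homotopy classes of based maps $B\to P$, written additively.
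For $w\in W$, let $u(w)\in\bZ_p^\times$ be its restriction to $S^2$. For $i\geq1$,
let $W_i\subset W$ consist of the classes that vanish on $\CP^{N_i-1}$. The
Atiyah--Hirzebruch spectral sequence collapses, so $W/W_1=\bZ_p^\times$,
$W_i/W_{i+1}=\bZ_p$ and $W=\varprojlim W/W_i$. We call $e\in W_i$ a \emph{generator}
if it generates $W_i/W_{i+1}$ over $\bZ_p$.

The Thom spectrum $M(w)$ of $\Omega w:S^1\to BGL_1E$ is an $E$-algebra with
underlying module $E/(u(w)-1)$, and $gM(w)\simeq M(\psi^gw)$. It belongs to $\sX$
when $u(w)-1$ is $p$ times a unit.

Let $K\in\sX$. Tensoring gives an action of $BGL_1E$ on the category of right
$K$-modules, and hence on the space $BGL_1K$ of free modules of rank one. Let $Y$ be
the homotopy orbit space, so that there is a fibration
\[ BGL_1K\longrightarrow Y\longrightarrow P. \]
The map $GL_1E\to GL_1K$ is onto on homotopy groups. Hence $Y$ is simply connected,
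and $\pi_*Y\to\pi_*P$ is injective, with image $1+p\bZ_p$ in degree $2$ and
$p\pi_jP$ in degrees $j>2$. In particular $\pi_*Y$ is even.

By \cite[Theorem 3.5]{AB19}, algebra maps $M(w)\to K$ correspond to $A_\infty$ lifts
of $\Omega w$ to the monoidal space of invertible $E$-modules equipped with a map to
$K$. The identity component of that space is $\Omega Y$. So, when $M(w)\in\sX$,
\begin{equation}\label{eq:lift}
M(w)\simeq K\quad\Longleftrightarrow\quad w\text{ lifts to }Y.
\end{equation}
The map $S^2\to Y$ given by $1+p$ extends over $B$, since $\pi_*Y$ is even. Therefore
every $K\in\sX$ is of the form $M(w)$ with $u(w)=1+p$.

Rationalizing $gl_1E$, and using the $p$-adic logarithm on $\pi_0$, gives a character
\[ \ch(w)=\sum_{i\geq0}\mu_iv^iz^{N_i},\qquad \mu_i\in\bQ_p,\quad\mu_0=\log u(w), \]
where $z$ generates $H^2(B;\bZ)$. It is injective on $W_1$. The corresponding
character on $E^0(-)^\times$ is the logarithm of the Chern character
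\cite[\S2]{Re06}.

We will also use Rezk's logarithm $\ell:gl_1E\to E$ \cite[Theorem 1.9]{Re06}. This is
a map of spectra which is $\frac{p-1}{p}\log$ on $\pi_0$, and is multiplication by
$1-p^{j-1}$ on $\pi_{2j}$ for $j>0$.

\subsection{The prime $2$}

\begin{prop}\label{prop:two}
If $n=1$ and $p=2$, there are infinitely many $G$-orbits in $\sX$ represented by
algebras with a common $A_3$ structure.
\end{prop}

\begin{proof}
We first find a finite orbit. Choose $w$ with $u(w)=-1$. Then $\mu_0=0$, and $\ell$
is zero on $\pi_2$, so $\ell(w)\in\tilde E^2(B)$ has zero character on $\CP^2$. It
therefore vanishes on $\CP^2$. On $\pi_{2j}$ with $j\geq2$ the map $\ell$ is an
isomorphism, so we can change $w$ by an element of $W_2$ to arrange that $\ell(w)=0$.
Then $\ch(w)=\mu_1vz^2$. Put $K=M(w)$.

The spaces $P$ and $Y$ are $2$-complete, so maps from $B$ to either can be
precomposed with the self-map $[k]$ of $B^\wedge_2=K(\bZ_2,2)$, for any
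$k\in\bZ_2^\times$. The classes $\psi^{k^2}w$ and $w\circ[k]$ both restrict to $-1$
on $S^2$, and both have character $k^2\mu_1vz^2$. So they are equal. Since $w$ lifts
to $Y$, so does $w\circ[k]$, and \eqref{eq:lift} shows that $k^2$ fixes $K$. The
orbit of $K$ thus has at most four elements.

It follows that, for all large $N$, the relation $gK\equiv_{N-1}K$ implies
$gK\equiv_NK$. For such $N$ let $K^N=K_{c_0}$, with $c_0\in C^N(K,K)$ as in Lemma
\ref{lem:large}. Then $K^N\equiv_{N-1}K$ and $K^N\not\equiv_NK$, so
$K^N\not\equiv_NgK$ for every $g$. On the other hand $gK^{N'}\equiv_NgK$ when
$N'>N$. Hence the $K^N$ lie in distinct orbits.
\end{proof}

\subsection{Odd primes}
Let $p$ be odd. All classes $w$ and $w'$ below restrict to $1+p$ on $S^2$, so any two
differ by an element of $W_1$. We filter $W_1$ by the subgroups
\[ F^m=\sum_{i=1}^mp^{m-i}W_i,\qquad m\geq1. \]
They have finite index and form a basis of neighborhoods of $0$. The group
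$F^m/F^{m+1}$ is killed by $p$. For any choice of generators $e_i\in W_i$ it is
spanned by the classes $p^{m-i}e_i$ with $1\leq i\leq m$, and each of these classes
is independent of the choice up to a unit.

Let $x\in\tilde E^2(B)$ be the $p$-typical orientation, so that
$\ch(x)=z+\gamma vz^p+\cdots$ with $p\gamma$ a unit. The class $\ell(w)$ is
$\alpha x+\beta vx^p+\cdots$, where $\beta\in\bZ_p$ and
$\alpha=\frac{p-1}{p}\log(1+p)$ is a unit. Comparing characters gives
$(1-p^{p-2})\mu_1=\alpha\gamma+\beta$. Hence
\begin{equation}\label{eq:mu}
p\mu_1\in\bZ_p^\times.
\end{equation}

The next two lemmas give two ways of moving $w$. The first moves $M(w)$ within its
orbit, and the second does not change $M(w)$.

\begin{lemma}\label{lem:adams}
There is a generator $e_1\in W_1$ such that, for all integers $m\geq1$ and $c\geq0$,
the element $g=(1+p)^{cp^{m-1}}$ satisfies
\[ \psi^gw-w\equiv cp^{m-1}e_1\pmod{F^{m+1}}. \]
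\end{lemma}

\begin{proof}
Put $D=\psi^{1+p}-1$ and $e_1=Dw\in W_1$. The leading coefficient of $e_1$ is
$((1+p)^{p-1}-1)\mu_1$, which is a unit by \eqref{eq:mu}. Since $G$ acts on
$W_i/W_{i+1}$ by scalars congruent to $1$ modulo $p$, we have $DF^j\subset F^{j+1}$.
Now
\[ \psi^gw-w=\sum_{s\geq1}\binom{cp^{m-1}}{s}D^sw. \]
With $\nu$ the $p$-adic valuation, the binomial coefficient has valuation at least
$m-1-\nu(s)$, and $D^sw\in F^s$. For $s\geq2$ we have $s-\nu(s)\geq2$ because $p$ is
odd, so these terms lie in $F^{m+1}$.
\end{proof}

\begin{lemma}\label{lem:move}
Given $w$ and $i\geq1$, there are generators $e_i\in W_i$ and $e_{i+1}\in W_{i+1}$
with the following property. For all integers $a,c\geq0$ there is a $w'$ with
$M(w')\simeq M(w)$ and
\[ w'-w\equiv cp^a(pe_i+e_{i+1})\pmod{F^{a+i+2}}. \]
\end{lemma}

\begin{proof}
Let $K=M(w)$, and fix a lift $\tilde w:B\to Y$. Put $N=N_i\geq p$ and
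$N'=N_{i+1}=N+p-1$. We construct a family of maps $B\to Y$ through $\tilde w$, and
compute their images in $W$.

\emph{Step 1: a family over $S^{2N}$.}
The map $w$ classifies a family of categories over $B$, with fiber the right
$K$-modules, and $\tilde w$ is a section of this family. Sections can be tensored
with local systems of $E$-modules on $B$. So there is a ring map $E^B\to Z$, where
$Z$ is the endomorphism ring spectrum of $\tilde w$. The induced map
$GL_1(E^B)\to GL_1Z$ is the connecting map from $\Omega^2\Map(B,P)$ to the loop space
of the fiber of $\Map(B,Y)\to\Map(B,P)$. An element of $\pi_jGL_1(E^B)$ is a map
$B\times S^{j+2}\to P$ extending $w$. It therefore has a lift extending $\tilde w$
exactly when its image in $\pi_jGL_1Z$ is trivial.

Composing $w$ with the multiplication $B\times S^2\subset B\times B\to B$ gives an
element $\tau\in E^0(B)^\times$, and this element visibly lifts. So $f=\tau-1$ maps
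to zero in $\pi_0Z$, and hence $v^if$ maps to zero in $\pi_{2N-2}Z$. The
corresponding map $B\times S^{2N}\to P$ thus lifts to $Y$.

The logarithm of the Chern character of $\tau$ is the derivative of $\ch(w)$ with
respect to $z$, namely $\log(1+p)+p\mu_1vz^{p-1}+\cdots$. By \eqref{eq:mu},
\begin{equation}\label{eq:f}
f=p+\kappa vx^{p-1}+\cdots,\qquad\kappa\in\bZ_p^\times.
\end{equation}

\emph{Step 2: enlarging the family.}
The complex $\CP^{N'-1}/\CP^{N-1}$ has dimension $2N+2p-4\leq4N-4$, and the stable
stems in degrees $1,\ldots,2p-4$ have order prime to $p$. So there is a map
$\rho:\CP^{N'-1}\to S^{2N}$ whose degree on $H^{2N}$ is prime to $p$. Let
$C=S^{2N}\cup_\rho B$, with its canonical map $\eta:B\to C$. The complex $C$ has only
even cells. Its $2N'$-skeleton is $C_0=S^{2N}\cup e^{2N'}$, which is a double
suspension $\Sigma^2C'$ by the Freudenthal theorem, since $N\geq p$.

Extend $v^i\in\pi_{2N}P$ to a map $\bar e:C\to P$. Then $e_i=\bar e\eta$ is a
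generator of $W_i$. On $C_0$, the class $p\bar e$ corresponds to a unit $(1+\xi)^p$
with $\xi\in\tilde E^0(C')$. Its image in $K^0(C')$ is $1$, because $p=0$ in that
ring, and $\xi^3=0$ as $C'$ has only two cells of positive dimension. So $p\bar e$
lifts to $Y$ over $C_0$.

This lift and the lift from Step 1 agree up to homotopy on $*\times S^{2N}$, where
both represent $pv^i\in\pi_{2N}Y\subset\pi_{2N}P$. Glue them together. The James
construction $JC$ has only even cells and $\pi_*Y$ is even, so the glued map extends
to a map $\Phi:B\times JC\to Y$.

For $r\geq0$, let $\eta^r:B\to JC$ be the pointwise $r$th power of $\eta$, and let
$w_r\in W$ be the image of $\Phi\circ(\mathrm{id},\eta^r)$. By \eqref{eq:lift} we
have $M(w_r)\simeq K$.

\emph{Step 3: computing $w_r$.}
Consider the class defined by $\Phi$ in the $gl_1E$-cohomology of $B\times C^r$, and
decompose it using the stable splitting of this product. Besides $w$, it has one
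component on $B_+\sma C^{(s)}$ for each nonempty subset of $\{1,\ldots,r\}$, where
$s$ is the size of the subset. As the class is pulled back from $B\times JC$, this
component $\Theta_s$ depends only on $s$. Let $\Delta_s\in W$ be its pullback along
$(\mathrm{id},\eta,\ldots,\eta)$. Then
\[ w_r-w=\sum_{s\geq1}\binom rs\Delta_s. \]

The $2N'$-skeleton of $B_+\sma C$ is the union of $C_0$ and
$\CP^{p-1}_+\sma S^{2N}$. The class $\Theta_1-p\bar e$ vanishes on the first piece,
and by \eqref{eq:f} it is $\kappa v^{i+1}x^{p-1}$ on the second. So
$e_{i+1}=\Delta_1-pe_i$ lies in $W_{i+1}$ and has leading coefficient
$\kappa\deg\rho$. It is therefore a generator.

For $s\geq2$, the space $B_+\sma C^{(s)}$ is $(2sN-1)$-connected and $sN>N_{si}$, so
$\Delta_s\in W_{si+1}$. Take $r=cp^a$. Then $\binom rs$ has valuation at least
$a-\nu(s)$, and $si+1-\nu(s)\geq i+2$ because $p$ is odd. Thus all the terms with
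$s\geq2$ lie in $F^{a+i+2}$, and $w'=w_r$ is as required.
\end{proof}

\begin{lemma}\label{lem:closed}
For $K\in\sX$, the set of $w$ which lift to $Y$ is closed.
\end{lemma}

\begin{proof}
The fiber $BGL_1K$ has only odd homotopy groups, so based lifts over each $\CP^N$ are
unique up to homotopy. It is therefore enough to lift a limit point over each
$\CP^N$. For this it suffices to find an integer $a$, depending only on $N$, such
that $w+p^a\epsilon$ lifts over $\CP^N$ whenever $w$ lifts and $\epsilon\in W_1$.

Let $P'$ be the $2$-connected cover of $P$, and choose $k$ with $p^k>2N$.
Multiplication by $p^k$ on $P'$ induces the $p^k$th convolution power of the identity
of the connected Hopf algebra $H^*(P';\bF_p)$. This is zero in positive degrees below
$p^k$.

Now lift the map $B\times P'\to P$, $(b,t)\mapsto w(b)+t$, through the
Moore--Postnikov tower of $Y\to P$, relative to a given lift on $B$. The obstructions
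lie in $H^j(B\times P',B;\pi_{j-1}BGL_1K)$. This group is zero for $j=2$. For
$2<j\leq2N$ the coefficients are $\bF_p$ or $0$, so each obstruction is killed by
precomposing with $1\times p^k$. The remaining obstructions vanish on $\CP^N$. Since
$\epsilon$ factors through $P'$, we may take $a=2Nk$.
\end{proof}

\begin{prop}\label{prop:odd}
If $n=1$ and $p$ is odd, $G$ acts transitively on $\sX$.
\end{prop}

\begin{proof}
Write two given algebras as $K=M(w)$ and $K'=M(w')$. We construct classes $w^{(m)}$
and elements $g_m\in G$ with
\[ M(w^{(m)})\simeq K,\qquad\psi^{g_m}w'-w^{(m)}\in F^m, \]
starting from $w^{(1)}=w$ and $g_1=1$.

Modulo $F^{m+1}$, the difference at stage $m$ is a combination of the classes
$p^{m-i}e_i$ with $1\leq i\leq m$. Change $w^{(m)}$ by applying Lemma \ref{lem:move}
with $a=m-1-i$, for $i=m-1,m-2,\ldots,1$ in turn. At the step with index $i$, choose
$c$ to remove the term $p^{m-i-1}e_{i+1}$. The only other term affected is
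$p^{m-i}e_i$. Call the result $w^{(m+1)}$.

What remains of the difference is a multiple of $p^{m-1}e_1$. Lemma \ref{lem:adams},
applied to $\psi^{g_m}w'$, removes it if we put $g_{m+1}=g_m(1+p)^{cp^{m-1}}$ for a
suitable $c$. This completes the induction.

The $g_m$ converge to some $g\in G$. The action of $G$ on each finite set
$(w'+W_1)/F^j$ is continuous, because subgroups of finite index in $G$ are open. So
the $w^{(m)}$ converge to $\psi^gw'$. By Lemma \ref{lem:closed} and \eqref{eq:lift},
we conclude that $gK'\simeq M(\psi^gw')\simeq K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{s:proof}
Proposition \ref{prop:orbits} identifies the components of Honda type with $\sX/G$.
Parts (1), (2) and (3) are then Propositions \ref{prop:odd}, \ref{prop:two} and
\ref{prop:high}. Algebras with a common $A_3$ structure have the same underlying
homotopy ring spectrum, which gives the last assertion. \qed

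\medskip
We end by comparing this with the argument of \cite{An11}. The spectral sequence in
\S3.3 of that paper is computed at one multiplication on $K(n)$, and the
multiplications of our \S\ref{s:forms} are not accounted for.

There is also a gap in its \S6, which matters even when the multiplication is fixed.
Two $MU$-algebra structures on $k(n)$ are shown there to have equivalent Postnikov
sections over $S$, and the equivalence is lifted to $k(n)$ by a pullback. The
pullback produces \emph{some} $S$-algebra structure with the prescribed Postnikov
section. It need not be the second $MU$-algebra structure, nor agree with it in the
relevant arity, so the claimed differentials do not follow. Lemmas \ref{lem:small}
and \ref{lem:large} show that for $n\geq2$ they cannot all exist.

\end{document}
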